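\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\newline}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{A Dimension-Independent Invariant Criterion\\
for the Weyl Types III and N}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one finite list of scalar polynomial invariants, the same in
every dimension, vanishes exactly when the Weyl tensor of a Lorentzian
manifold is of type III, N or O. This extends the four dimensional criterion
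$I=J=0$. The invariants are contractions of the superenergy tensor. They
determine the least superenergy density over all observers, up to a factor
that does not depend on the dimension. The same holds for any collection of
tensors of bounded rank. The degree bound is computable but very large. For
tensors known to be of type II or more special, one explicit quartic
invariant suffices.
\end{abstract}

\noindent [PACS: 04.20.-q, 04.50.-h, 02.40.Ky]

\bigskip

Null alignment is the standard way to classify curvature in higher
dimensional gravity \cite{review}. Coley, Milson, Pravda and Pravdov\'a
\cite{CMPP,MCPP} used it to sort Weyl tensors in any dimension $N$ into the
types {\bf G}, {\bf I}, {\bf II}, {\bf III}, {\bf N} and {\bf O}, and they
raised the problem of recognizing the type from scalar invariants. For $N=4$
the types {\bf III}, {\bf N} and {\bf O} are characterized by $I=J=0$. For
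general $N$, Hervik \cite{Hervik} proved the conjecture of \cite{VSI} that
these types are characterized by the vanishing of {\em all} polynomial
invariants. In each fixed dimension finitely many then suffice, by Hilbert's
theorem, but Derksen's general bound \cite{Derksen} on their degree is
exponential in $N^2$. For some other tensor actions, exponential growth with
the dimension is unavoidable \cite{DM}. Nor are the traces of powers of the
Weyl bivector operator enough, since this operator can be nilpotent in type
{\bf D} when $N=5$ \cite{CHOW}. The discriminant conditions of \cite{CH} are
necessary conditions only, and their degree grows with $N$.

Here we prove that the degree need not grow at all. To our knowledge no bound
independent of $N$ was known. We use minimal vectors \cite{RS}, which were
applied to curvature tensors in \cite{HOW}, and superenergy tensors
\cite{Senovilla}. The idea of detecting a minimal vector by applying Laplace's
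method to high powers is taken from Franks and Walter \cite{FW}, who average
over a fixed compact group. Such an average depends on $N$. The new step is to
replace it by a functional that can be estimated uniformly in $N$.

We work at a point of an $N$-dimensional Lorentzian manifold, with a null
frame $\ell=m_0$, $n=m_1$, $m_i$, so that
$g_{ab}=2\ell_{(a}n_{b)}+\delta_{ij}m^i_am^j_b$. The boost weight of a frame
component is its number of indices $0$ minus its number of indices $1$. The
boost order along $\ell$ is the largest weight of a non-zero component. A Weyl
tensor is of type {\bf III}, {\bf N} or {\bf O} precisely when, along some
$\ell$, all of its components of weight $\geq0$ vanish. For any tensor we call
this {\em negative boost order}.

Let $T=(T^\alpha)$ be a finite collection of real contravariant tensors, with
ranks between $1$ and $r$. Let $(T,T')$ be the full metric contraction of
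$T^\alpha$ with $T'^\alpha$, summed over $\alpha$. For a matrix $U$, let
$\pi(U)$ apply $U$ to every index. For a unit timelike vector $u$, let
$|T|_u^2$ be the sum of the squares of the components of $T$ in an orthonormal
frame containing $u$. We define
\begin{equation}
 \cE(T)=\inf_u|T|_u^2 .
\end{equation}
For the Weyl tensor, $|C|_u^2$ is a constant multiple of the Bel--Robinson
superenergy density seen by the observer $u$ \cite{Senovilla}.

\head{Invariant Classification:}
For a vector $z$ and a covector $\zeta$, put
\begin{equation}\label{sdef}
 s(z,\zeta)=\big(T,\pi(1-2z\otimes\zeta)T\big)
 =s_0+\sum_{j=1}^r \Sigma_j{}^{a_1\dots a_j}{}_{b_1\dots b_j}\,
 \zeta_{a_1}\cdots\zeta_{a_j}z^{b_1}\cdots z^{b_j}.
\end{equation}
Here $s_0=(T,T)$, and the tensors $\Sigma_j$ are quadratic in $T$. For $z=u$
and $\zeta_a=-u_a$ we get $s=|T|_u^2$, so (\ref{sdef}) is a polarized
superenergy density.

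For a multi-index $k=(k_1,\dots,k_r)$ write $|k|=\sum k_j$ and
$[k]=\sum jk_j$. Form the tensor product of $k_j$ copies of $\Sigma_j$,
$j=1,\dots,r$. Contract its upper indices with its lower indices in all $[k]!$
ways, and add the results. This gives an invariant $\mu_k$ of degree $2|k|$,
whose formula does not involve $N$.

\stmt{Theorem.} {\em For each $r$ there are an integer $m(r)$ and a constant
$K(r)$, both computable from $r$, with the following property. For every $N$
and every collection $T$ as above, the quantity
\[
 \Lambda(T)=\max\Big\{|s_0|,\ \max_{1\le|k|\le m(r)}|\mu_k|^{1/|k|}\Big\}
\]
satisfies
\begin{equation}\label{main}
 K(r)^{-1}\cE(T)\le\Lambda(T)\le K(r)\,\cE(T).
\end{equation}
Moreover, $\Lambda(T)=0$ if and only if all the $T^\alpha$ have negative boost
order along a common null direction.}

\medskip
For the Weyl tensor, antisymmetry in the two index pairs leaves only
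$\Sigma_1=-8P$ and $\Sigma_2=16Q$, where
\[
 P^a{}_b=C^{acde}C_{bcde},\qquad Q^{ab}{}_{cd}=C^{aebf}C_{cedf}.
\]
Let $I_{pq}$ be the sum of all contractions of upper with lower indices in a
product of $p$ copies of $P$ and $q$ copies of $Q$. In particular
$I_{10}=C^{abcd}C_{abcd}=s_0$. The case $r=4$ of the Theorem gives the
following.

\stmt{Corollary.} {\em There is an absolute constant $m_0$ such that, in every
dimension $N\ge4$, a Weyl tensor is of type {\bf III}, {\bf N} or {\bf O} if
and only if
\begin{equation}\label{crit}
 I_{pq}=0\qquad\text{for}\quad 1\le p+q\le m_0 .
\end{equation}
The largest of the numbers $|I_{pq}|^{1/(p+q)}$ in this range lies between two
absolute positive multiples of $\cE(C)$.}

\medskip
We first prove the easy parts of the Theorem. In an orthonormal frame, each of
the boundedly many contractions in $\mu_k$ is a sum over $\alpha$'s of inner
products of $T^{\alpha_1}\otimes\dots\otimes T^{\alpha_{|k|}}$ with its image
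under an orthogonal map. The upper bound in (\ref{main}) therefore follows
from the Cauchy--Schwarz inequality.

Next, let $e$ be a unit vector orthogonal to $u$, and let $T_b$ be the part of
$T$ of weight $b$ in the null frame with $\ell,n\propto u\pm e$. Then
\[
 |T|^2_{u\cosh t+e\sinh t}=\sum_b e^{2bt}|T_b|_u^2 .
\]
Negative boost order thus gives $\cE(T)=0$. Conversely, let $\cE(T)=0$, and
write a minimizing sequence of observers in this form with $t\ge0$. Along the
sequence $\sum_{b\ge0}|T_b|^2_u\to0$, so any limit point of the directions $e$
gives negative boost order. It remains to prove the lower bound in
(\ref{main}).

\head{Minimal Tensors:}
From now on $c$, $K$ and the constants in $O(\cdot)$ are positive numbers
computable from $r$ alone. They may change from line to line.

Fix $u$, and replace $T$ by an element of least norm in the closure of its
Lorentz orbit. This changes neither the invariants nor $\cE$. By scaling we
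may assume $|T|_u^2=\cE(T)=1$, and we must show that $\Lambda(T)\ge c$. We may
also assume
\begin{equation}\label{small}
 |s_0|\le1/10 .
\end{equation}

Use an orthonormal frame containing $u$ to identify the complexified tangent
space with $\CC^N$. Let $\langle\cdot,\cdot\rangle$ be the standard Hermitian
product on vectors and tensors, antilinear in its first argument. Put
$U_z=1-2zz^\dagger$ and $R=U_u$. Then
\begin{equation}\label{sherm}
 s(z):=s(z,\bar z)=\langle\pi(R)T,\pi(U_z)T\rangle ,\qquad
 \Delta(z):=1-\Re s(z).
\end{equation}
For $|z|\le1$ the matrix $U_z$ is a contraction. Hence $|s(z)|\le1$, and
\begin{equation}\label{defect}
 2\Delta(z)=|\pi(U_z)T-\pi(R)T|^2+\big(1-|\pi(U_z)T|^2\big),
\end{equation}
where both terms are non-negative. The function $s$ is unchanged when $z$ is
multiplied by a phase. Its derivatives on the unit ball are $O(1)$ in operator
norm, and $\Delta(u)=0$.

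For a matrix $X$, let $\hat X$ be the sum of the actions of $X$ on the
separate indices. Define a real symmetric matrix $\rho$ by
$\tr(\rho X)=\langle T,\hat XT\rangle$. It is positive semi-definite, and
$\tr\rho\le r$. Boosts are generated by $X=ue^\dagger+eu^\dagger$ with
$e\perp u$ real, so minimality gives $\langle u,\rho e\rangle=0$. Therefore
\begin{equation}\label{comm}
 R\rho R=\rho .
\end{equation}
Let $V_0$ be the span of the eigenvectors of $\rho$ with eigenvalue at least
$1/5$. Its dimension is at most $5r$. For a unit vector $y$ put
$\lambda(y)=\langle y,\rho y\rangle$.

\stmt{Lemma 1.} {\em Let $y,p$ be unit vectors, $0\le t\le1$ and
$z=\sqrt{1-t}\,y$.
\begin{itemize}
\item[(a)] If $\Delta(y)\le1/200$, then $\lambda(y)\ge2/5$.
\item[(b)] $s(z)=s(y)-2\lambda(y)t+O\big(t^2+t\sqrt{\Delta(y)}\big)$.
\item[(c)] $t+\dist(z,V_0)^2+\Delta(y)\le K\Delta(z)$.
\item[(d)] If $|y-p|\le1/(4r)$, then
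$|\Im s(y)|\le4r|y-p|\Delta(y)+K\sqrt{\Delta(p)}$.
\end{itemize}}

\pf Let $\mathcal N=\widehat{yy^\dagger}$. Its eigenvalues lie in
$\{0,\dots,r\}$, and we regard it as a random variable in the state $T$. Its
mean is $\lambda(y)$, and $\pi(U_z)=(2t-1)^{\mathcal N}$.

(a) By (\ref{small}) and (\ref{defect}),
$|\langle T,(-1)^{\mathcal N}T\rangle|\le1/5$. So $\mathcal N$ is odd with
probability at least $2/5$.

(b) We have
$s(z)-s(y)=\langle\pi(U_y)\pi(R)T,((1-2t)^{\mathcal N}-1)T\rangle$. By
(\ref{defect}), the first entry is within $\sqrt{2\Delta(y)}$ of $T$.

(c) We may assume $\Delta(z)\le2/5$, since the left side is bounded. Let $q$
be the probability that $\mathcal N\ne0$. Then
\[
 \tfrac12\le|s(z)-s_0|\le|\pi(U_z)T-T|\le2r(1-t)\sqrt q ,
\]
and so, by (\ref{defect}),
\[
 2\Delta(z)\ge1-|\pi(U_z)T|^2\ge4qt(1-t)\ge t/(4r^2).
\]
Since $|z-y|\le t$, it follows also that $\Delta(y)\le K\Delta(z)$.

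The matrices $\rho$ belonging to the unit tensors $\pi(U_y)T$ and $\pi(R)T$
are $U_y\rho U_y$ and, by (\ref{comm}), $\rho$ itself. By (\ref{defect}) they
differ by at most $2r\sqrt{2\Delta(y)}$ in norm. Applying their difference to
$y$ gives, for every unit vector $y$,
\begin{equation}\label{eigen}
 |\rho y-\lambda(y)y|\le r\sqrt{2\Delta(y)} .
\end{equation}
If $\Delta(y)\le1/200$, then (a) and (\ref{eigen}) give
$\dist(y,V_0)\le5r\sqrt{2\Delta(y)}$. Otherwise
$\dist(y,V_0)^2\le200\Delta(y)$ trivially. This proves (c).

(d) After changing the phase of $y$, we can write $y=e^Xp$, where
$X=\xi p^\dagger-p\xi^\dagger$, $\xi\perp p$ and $|\xi|\le2|y-p|$. Since $X$
anticommutes with $U_p$, we have $U_y=U_pe^{-2X}$. By (\ref{defect}),
\[
 s(y)=\langle T,e^{iY}T\rangle+O\big(\sqrt{\Delta(p)}\big),\qquad Y=2i\hat X .
\]
The operator $Y$ is Hermitian, with norm at most $4r|y-p|\le1$. Its mean
$2i\tr(\rho X)$ is $O(\sqrt{\Delta(p)})$, by (\ref{eigen}) applied to $p$. The
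claim now follows from the inequality
$|\sin\vartheta-\vartheta|\le|\vartheta|(1-\cos\vartheta)$, valid for
$|\vartheta|\le1$. \eop

By (c), $u\in V_0$, and all the near-maxima of $\Re s$ on the ball lie close
to $V_0$. By (d), the phase of $s$ is almost stationary near a maximum.

\head{Reduction of the Dimension:}
We enlarge $V_0$ to a subspace $V_1$ of bounded dimension, and treat the
remaining directions as Gaussian variables. Let $w$ be a standard complex
Gaussian vector in $V_1^\perp$. We write $\EE$ for the expectation and
$\|\cdot\|_p$ for the $L^p$ norm. For $x\in V_1$ and complex $\epsilon$,
\begin{equation}\label{Sl}
 s(x+\epsilon w,\bar x+\epsilon\bar w)=s(x)+\sum_{l=1}^{2r}\epsilon^lS_l(x),
 \qquad S_l(x)=\frac1{l!}\,d^ls(x)(w,\dots,w),
\end{equation}
where $d$ is the real derivative on $\CC^N$.

We use two standard facts, with constants independent of the number of
Gaussian variables. First, the $L^1$ and $L^2$ norms are equivalent on
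polynomials of bounded degree \cite{Janson}. Second, a locally Lipschitz
function $\varphi$ of polynomial growth satisfies \cite{AS}
\begin{equation}\label{AS}
 \|\varphi\|_p\le\|\varphi\|_2+\sqrt p\,\big\||\nabla\varphi|\big\|_p ,
 \qquad p\ge2 .
\end{equation}

\stmt{Lemma 2.} {\em For $0<\delta\le1$ there is a complex subspace
$V_1\supset V_0$, whose dimension $\nu$ is bounded in terms of $r$ and
$\delta$, such that the following hold for $x,x'$ in the unit ball of $V_1$.
The constants $K$ do not depend on $\delta$.
\begin{itemize}
\item[(a)] $\|S_l(x)\|_2\le K$ and $\|S_l(x)-S_l(x')\|_2\le K|x-x'|$.
\item[(b)] $\|S_1(x)\|_2\le\delta\,\dist(x,V_0)$.
\item[(c)] $\|S_l(x)\|_p\le K(p^{(l-1)/2}+\delta p^{l/2})$ for $p\ge2$.
\item[(d)] For unit $y\in V_1$, $\|\Im S_1(y)\|_2\le K\Delta(y)$ and
$\|\Im S_2(y)\|_2\le K\sqrt{\Delta(y)}$.
\end{itemize}}

\pf For any collection $T'$ with the same ranks as $T$, put
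\begin{equation}\label{expand}
 \sigma(z)=\langle T',\pi(U_z)T\rangle
 =\sum_{D}(-2)^{|D|}\sum_\alpha
 \langle z_D^\dagger T'^\alpha,z_D^\dagger T^\alpha\rangle .
\end{equation}
Here $D$ runs over sets of index positions, and $z_D^\dagger$ contracts each
position in $D$ with $z^\dagger$. A derivative of $\sigma$ at $x$ is a sum of
boundedly many such terms, with each $z$ replaced by $x$ or by one of the
directions of differentiation. Contracting a tensor with $j$ copies of
$w^\dagger$ gives a mean square of at most $j!$ times its squared norm. The
Cauchy--Schwarz inequality and the equivalence of norms then give
\begin{equation}\label{L2}
 \|d^{\,j+l}\sigma(x)(h_1,\dots,h_j,w,\dots,w)\|_2\le K|T'|
\end{equation}
for unit vectors $h_i$ and $|x|\le1$, whatever the subspace $V_1$. Taking
$T'=\pi(R)T$ proves (a).

By (\ref{comm}), contracting one index of $T$ or of $\pi(R)T$ with $h^\dagger$
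gives a squared norm of at most $\langle h,\rho h\rangle$. We include in $V_1$
all eigenvectors of $\rho$ with eigenvalue at least $c\delta^2$. There are at
most $r/(c\delta^2)$ of them. For small enough $c$, (\ref{expand}) gives
\begin{equation}\label{tail}
 |d^ls(x)(h_1,\dots,h_l)|\le\delta
 \qquad\text{for $|x|\le1$ and unit $h_i$ with $h_1\perp V_1$.}
\end{equation}
We also include in $V_1$ the gradients of $\Re s$ and $\Im s$ at all points of
$V_0$. They are the values of two polynomial maps of degree less than $2r$ in
at most $10r$ real variables, so they span a space of dimension at most
$2(2r)^{10r}$. Now $S_1$ vanishes on $V_0$, and (b) follows from (\ref{tail})
with $l=2$.

For (c) we iterate (\ref{AS}), as in \cite{AW}. Let $\varphi_j(w)$ be the
operator norm of the $j$th derivative of $S_l(x)$ with respect to $w$. Then
$|\nabla\varphi_j|\le\varphi_{j+1}$ almost everywhere, and
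$\varphi_l\le\delta$ by (\ref{tail}). Bounding the operator norm by the
Hilbert--Schmidt norm and expanding in Hermite polynomials gives
$\|\varphi_j\|_2\le K\|S_l(x)\|_2\le K$. Applying (\ref{AS}) $l$ times proves
(c).

For (d), let $\sigma$ be given by $T'=\pi(U_y)T$. From $U_yU_zU_y=U_{U_yz}$ we
get $\overline{\sigma(z)}=\sigma(U_yz)$. Hence
$\overline{\sigma(y+h)}=\sigma(y-h)$ for $h\perp y$, and $d^2\sigma(y)$ is
real on $y^\perp$. By (\ref{defect}), the difference $s-\sigma$ has the form
(\ref{expand}) with $|T'|\le\sqrt{2\Delta(y)}$. So (\ref{L2}) gives the bound
on $\Im S_2$.

Now write $y=y_0+h$ with $y_0\in V_0$ and $h\perp V_0$. Then
$|h|^2\le K\Delta(y)$ by Lemma 1(c), and $h'=h-|h|^2y$ is orthogonal to $y$.
Since $S_1(y_0)=0$, Taylor's formula and (\ref{L2}) give, in $L^2$,
\[
 S_1(y)=d^2s(y)(h',w)+O(\Delta(y))=d^2\sigma(y)(h',w)+O(\Delta(y)).
\]
The last derivative is real. \eop

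Put $f=(2+s)/3$. On the unit ball $|f|\ge1/3$ and $|f|^2\le1-4\Delta/9$. By
Lemma 1(c) we can fix $\kappa\le1/4$, with $1/\kappa$ an integer, such that
\begin{equation}\label{fbound}
 |f(x)|\le\exp\big(-\kappa[t+\dist(x,V_0)^2+\Delta(y)]\big),
 \qquad x=\sqrt{1-t}\,y,\quad |y|=1 .
\end{equation}
Put $\beta=2/\kappa$. We choose $\delta$, depending only on $r$, so that
\begin{equation}\label{delta}
 4r\beta\delta^2\le\kappa,\qquad
 \EE\exp\big(4r^2\beta|S_l(x)|^{2/l}\big)\le K\quad(2\le l\le2r).
\end{equation}
This is possible by Lemma 2(c). Indeed, the $j$th term of the exponential
series is at most $[K\beta(j^{-1/l}+\delta^{2/l})]^j$, so it suffices that
$K\beta\delta^{1/r}\le1/2$. From now on $\nu$ is bounded in terms of $r$
alone.

We can now define the functional. Let $G=\sum_jG_j$ be a polynomial in which
$G_j$ has degree $j$ in $z$ and degree $j$ in $\zeta$. Put
\[
 L(G)=\sum_j\frac{\EE\,G_j(z,\bar z)}{(\nu+j)!},
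\]
where $z$ is a standard complex Gaussian vector in all of $\CC^N$. By Wick's
formula, for every positive integer $M$,
\begin{equation}\label{Linv}
 L(f^M)=3^{-M}\sum_{|k|\le M}
 \frac{M!\,(2+s_0)^{M-|k|}}{(M-|k|)!\,k_1!\cdots k_r!}\,
 \frac{\mu_k}{(\nu+[k])!},\qquad\mu_0=1 .
\end{equation}
Thus $L(f^M)$ is a combination of our invariants. It is also an integral over
the unit ball of $V_1$:
\begin{equation}\label{Lint}
 L(G)=\frac1{\pi^\nu}\int_{|x|\le1}
 \Big[e^{(1-|x|^2)/\epsilon^2}\,
 \EE\,G(x+\epsilon w,\bar x+\epsilon\bar w)\Big]_\epsilon\,dx .
\end{equation}
Here $[\cdot]_\epsilon$ is the average over any circle $|\epsilon|={\rm const}$.

To verify (\ref{Lint}), take a monomial
$x^a\bar x^{a'}w^b\bar w^{b'}$, in multi-index notation. Both sides vanish
unless $a=a'$ and $b=b'$. In that case both equal $a!\,b!/(\nu+|a|+|b|)!$,
because $[e^{t/\epsilon^2}\epsilon^{2j}]_\epsilon=t^j/j!$ and
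\[
 \frac1{\pi^\nu}\int_{|x|\le1}|x^a|^2(1-|x|^2)^j\,dx
 =\frac{a!\,j!}{(\nu+|a|+j)!}.
\]

\head{Non-vanishing of the Invariants:}
We apply (\ref{Lint}) to $f^M$, on the circle $|\epsilon|^2=\beta/M$. Write
$x=\sqrt{1-t}\,y$, let $dy$ be the invariant probability measure on the unit
sphere of $V_1$, and put
$\mathcal G=f(x+\epsilon w,\bar x+\epsilon\bar w)^M$. Then
\begin{equation}\label{Jdef}
 (\nu-1)!\,L(f^M)=\int\mathcal J(y)\,dy,\qquad
 \mathcal J(y)=\int_0^1(1-t)^{\nu-1}
 \big[e^{t/\epsilon^2}\,\EE\,\mathcal G\big]_\epsilon\,dt .
\end{equation}

\stmt{Lemma 3.} {\em There are positive constants $K_1,c_1$, depending only on
$r$, with the following properties.
\begin{itemize}
\item[(a)] $M|\mathcal J(y)|\le K_1e^{-\kappa M\Delta(y)}$ for all $M$ and $y$.
\item[(b)] Let $A\ge1$, and let $M$ be large enough in terms of $A$ and $r$.
If $M\Delta(y)\le A$ and $M|\Im s(y)|\le1$, then
$M\Re\mathcal J(y)\ge c_1e^{-M\Delta(y)}$.
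\end{itemize}}

\pf (a) For $v\ge0$ we have $1+v\le e^v$, and also
$1+v\le\exp(\frac l2v^{2/l})$ when $l\ge2$. Since $|2+s(x)|\ge1$,
(\ref{Sl}) gives
\[
 |\mathcal G|\le|f(x)|^M\prod_{l=1}^{2r}\big(1+|\epsilon|^l|S_l|\big)^M
 \le|f(x)|^Me^{\sqrt{\beta M}|S_1|}\prod_{l=2}^{2r}e^{r\beta|S_l|^{2/l}} .
\]
Apply H\"older's inequality, with each of the $2r$ random factors in $L^{4r}$.
The variable $S_1$ is a centred Gaussian, so
$\EE e^{v|S_1|}\le4\exp(v^2\|S_1\|_2^2)$. By Lemma 2(b) and (\ref{delta}),
\[
 \|\mathcal G\|_2\le K|f(x)|^M\exp\big(\kappa M\dist(x,V_0)^2\big).
\]
Also $|e^{t/\epsilon^2}|\le e^{\kappa Mt/2}$. With (\ref{fbound}) this yields
\begin{equation}\label{dom}
 |e^{t/\epsilon^2}|\,\|\mathcal G\|_2\le Ke^{-\kappa Mt/2-\kappa M\Delta(y)},
\end{equation}
and integration over $t$ proves (a).

(b) Constants in $O_A(\cdot)$ may depend on $A$. Put $t=\tau/M$ and
$\epsilon=\omega/\sqrt M$, so that $|\omega|^2=\beta$. Put also
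\[
 \gamma=\tfrac23\lambda(y),\qquad Y_1=\sqrt M\,\Re S_1(y),\qquad Y_2=\Re S_2(y).
\]
For large $M$, Lemma 1(a) gives $\kappa<4/15\le\gamma\le2r/3$. The variable
$Y_1$ is a real centred Gaussian, and its variance is $O_A(1)$ by Lemmas 2(b)
and 1(c). Define $F$ by $1+F/M=f(x+\epsilon w,\bar x+\epsilon\bar w)$, so that
$\mathcal G=(1+F/M)^M$. We compare $F$ with
\[
 F_0=\tfrac13M(s(y)-1)-\gamma\tau+\tfrac13(\omega Y_1+\omega^2Y_2).
\]
Lemma 1(b), Lemma 2(a),(d) and (\ref{Sl}) give
\[
 \|F-F_0\|_2=O_A\big((1+\tau)^2M^{-1/2}\big),\qquad\|F_0\|_2=O_A(1+\tau).
\]
By (\ref{dom}), (\ref{delta}) and $\gamma>\kappa$, we also have
\begin{equation}\label{dom2}
 |e^{\tau/\omega^2}|\,\big(\|\mathcal G\|_2+\|e^{F_0}\|_2\big)
 =O_A\big(e^{-\kappa\tau/2}\big).
\end{equation}

Suppose $\tau\le M^{1/40}$. By Chebyshev's inequality, $|F|\le M^{1/4}$ and
$|F-F_0|\le M^{-1/4}$ outside an event of probability $O_A(M^{-2/5})$. Outside
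this event $\mathcal G=e^{F_0}(1+O(M^{-1/4}))$. On the event we use the
Cauchy--Schwarz inequality and (\ref{dom2}). Hence
\[
 |e^{\tau/\omega^2}|\;\EE\,|\mathcal G-e^{F_0}|
 =O_A\big(M^{-1/5}e^{-\kappa\tau/2}\big).
\]
The range $\tau>M^{1/40}$ is negligible by (\ref{dom2}), and
$(1-t)^{\nu-1}=1+O(\tau/M)$. So we may replace $\mathcal G$ by $e^{F_0}$ in
(\ref{Jdef}) and integrate over $0<\tau<\infty$. The result is
\begin{equation}\label{Jasy}
 M\mathcal J(y)=e^{M(s(y)-1)/3}
 \Big[\frac{\Phi(\omega)}{\gamma-\omega^{-2}}\Big]_\omega+O_A(M^{-1/5}),
 \qquad\Phi(\omega)=\EE\,e^{(\omega Y_1+\omega^2Y_2)/3}.
\end{equation}

By (\ref{delta}), $\Phi$ is holomorphic near the disc $|\omega|^2\le\beta$.
The poles $\omega=\pm\gamma^{-1/2}$ lie inside this disc, so
\[
 \Big[\frac{\Phi(\omega)}{\gamma-\omega^{-2}}\Big]_\omega
 =\frac1{2\pi i}\oint\frac{\omega\,\Phi(\omega)}{\gamma\omega^2-1}\,d\omega
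 =\frac{\Phi(\gamma^{-1/2})+\Phi(-\gamma^{-1/2})}{2\gamma}.
\]
This number is positive, because $Y_1$ and $Y_2$ are real. By Jensen's
inequality and Lemma 2(a) it is at least
$\gamma^{-1}\exp(\EE Y_2/(3\gamma))\ge c$, with $c$ independent of $A$. The
prefactor in (\ref{Jasy}) has modulus $e^{-M\Delta(y)/3}\ge e^{-A/3}$, and its
phase is at most $1/3$ in absolute value. This proves (b). \eop

It remains to choose a bounded $M$ for which the points covered by Lemma 3(b)
dominate the integral. The function $s$ may have many near-maxima, and they
may be degenerate. Two pigeonhole arguments deal with both possibilities. Put
\[
 Z(M)=\int e^{-M\Delta(y)}\,dy .
\]
By (\ref{defect}), $\Delta(y)\le K|y-u|^2$ on the sphere. Integrating over a
cap of radius $M^{-1/2}$ about $u$ gives
\begin{equation}\label{Z}
 cM^{-\nu}\le Z(M)\le1\qquad(M\ge1).
\end{equation}
Fix $A\ge1$ so that
\begin{equation}\label{A}
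 (c_1+K_1)\,\beta^{2\nu+1}e^{-\kappa A/2}\le c_1/2 ,
\end{equation}
and put $\eta=1/(8rA)$. Let $M_1$ be a power of $\beta$, large enough in terms
of $r$ for the estimates below. Define
\[
 M_{i+1}=M_i^5,\qquad\Omega_i=\{y\in V_1:\ |y|=1,\ \Delta(y)\le A/M_i\}.
\]
The sets $\Omega_i$ are compact and decreasing, and they all contain $u$.

First, there is an $i\le(3/\eta)^{2\nu}+1$ such that every point of $\Omega_i$
lies within $\eta$ of $\Omega_{i+1}$. Otherwise we could pick one exceptional
point from each of these sets. This would give more than $(3/\eta)^{2\nu}$
unit vectors in $V_1$ at mutual distances greater than $\eta$, which is
impossible by a comparison of volumes.

Second, for this $i$ there is a power $M$ of $\beta$ with
\begin{equation}\label{double}
 M_i<M\le M_i^2,\qquad Z(M/\beta)\le\beta^{2\nu+1}Z(M).
\end{equation}
Otherwise we would have $Z(M_i^2)<M_i^{-2\nu-1}$, contrary to (\ref{Z}).

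Fix this $M$. If $M\Delta(y)\le A$, then $y\in\Omega_i$, so $y$ is within
$\eta$ of some $p\in\Omega_{i+1}$. Lemma 1(d) gives
\[
 M|\Im s(y)|\le4r\eta A+KM_i^2\sqrt{A/M_i^5}\le1 .
\]
Thus Lemma 3(b) applies at every such point. At the other points we use Lemma
3(a), together with
\[
 e^{-M\Delta(y)}\le e^{-\kappa M\Delta(y)}\le e^{-\kappa A/2}e^{-M\Delta(y)/\beta}.
\]
By (\ref{A}) and (\ref{double}) we obtain
\[
 M\int\Re\mathcal J(y)\,dy\ \ge\ c_1Z(M)-(c_1+K_1)e^{-\kappa A/2}Z(M/\beta)
 \ \ge\ \tfrac12c_1Z(M).
\]
Hence $\Re L(f^M)\ge cM^{-\nu-1}$.

By (\ref{small}), the term $k=0$ in (\ref{Linv}) is at most $(7/10)^M$. For
large $M_1$ this is less than half of the lower bound just found. The other
coefficients in (\ref{Linv}) add up to at most $(r+1)^M$. Finally, $\nu$, $A$,
$M_1$ and $i$ are all bounded in terms of $r$, so $M\le m(r)$ for a computable
$m(r)$. It follows that $|\mu_k|\ge c$ for some $k$ with $1\le|k|\le m(r)$.
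This gives $\Lambda(T)\ge c$ and completes the proof of the Theorem. \eop

\head{Special Cases and Applications:}
The bound $m(r)$ produced by this proof is very large, and we have not worked
out a numerical value for $m_0$. So (\ref{crit}) is not yet a practical test
for a general Weyl tensor. For tensors of type {\bf II} or more special there
is a simple one.

\stmt{Proposition.} {\em In any dimension, a Weyl tensor of type {\bf II} or
more special is of type {\bf III}, {\bf N} or {\bf O} if and only if}
\[
 W:=I_{10}^2+P_{ab}P^{ab}+Q_{(abcd)}Q^{(abcd)}=0 .
\]

\pf The invariants of $C$ are those of its part $C_0$ of weight zero, so we
compute with $C_0$. Let $u$ lie in the plane of $\ell$ and $n$, and let
$x^0,x^1$ be orthonormal coordinates in that plane, with $x^0$ along $u$. The
polynomials $P(x,x)$ and $Q(x,x,x,x)$ are boost invariant, so they depend on
$x^0$ only through $(x^0)^2-(x^1)^2$. Every non-zero component of $P_{ab}$ or
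$Q_{(abcd)}$ therefore has an even number of time indices, and $W$ is a sum of
squares. Since $|C_0|_u^2=I_{10}+8P(u,u)+16Q(u,u,u,u)$, the Cauchy--Schwarz
inequality gives $W\ge|C_0|_u^4/321$. Thus $W=0$ forces $C_0=0$. The converse
holds because all invariants vanish in negative boost order. \eop

For general Weyl tensors, metric contractions of degree at least $6$ are
needed in every dimension, so $m_0\ge3$. To see this, take the four
dimensional Weyl tensor whose only independent non-zero components are
$C_{0203}$ and $C_{1013}$, and extend it by zero to dimension $N$. Its weights
are $2$ and $-1$, so a non-zero contraction has degree divisible by $3$. The
reflection $m_3\mapsto-m_3$ changes its sign, so the degree is also even. On
the other hand $J\propto\Psi_0\Psi_3^2\ne0$. Hence some contraction is
non-zero, and the tensor is not of type {\bf III}, {\bf N} or {\bf O}.

No bound of this kind holds for all signatures at once. The cyclic shift
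$e_i\mapsto e_{i+1}$ of $\mathbb R^N$, with indices modulo $N$, is
self-adjoint for the metric that pairs $e_i$ with $e_{-i}$. Its powers have
zero trace up to the $N$th, whose trace is $N$. Nor can scalar invariants
decide the full Weyl type. They do not separate {\bf III} from {\bf N}. In
five dimensions the Schwarzschild black string, of type {\bf D}, has the same
invariants as its analytic continuation, the static Kaluza--Klein bubble,
which is of type {\bf G} \cite{GR}.

We note two applications. First, every complete contraction of $j$ Weyl
tensors is at most $\cE(C)^{j/2}$ in absolute value. This follows from the
Cauchy--Schwarz inequality, since contractions within one factor vanish. By
the Corollary, it is therefore at most
\[
 \Big(K\max_{1\le p+q\le m_0}|I_{pq}|^{1/(p+q)}\Big)^{j/2},
\]
with $K$ an absolute constant. One finite list thus bounds all Weyl invariants
in all dimensions. Inequalities of this kind, for Ricci invariants and for
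four dimensional spacetimes, were recently studied in \cite{Smolic}.

Second, we may apply the Theorem to the Riemann tensor together with its first
$j$ covariant derivatives, with $r=j+4$. All scalar invariants of these
tensors vanish as soon as those of degree at most $2m(j+4)$ do. Hence the
condition VSI$_j$, that all curvature invariants up to differential order $j$
vanish, is defined by finitely many equations that are the same in every
dimension.

It would be useful to find the least possible $m_0$, and in particular to
decide whether invariants of degree $6$ always suffice for the Weyl tensor. It
would also be of interest to know whether, in other signatures, the degree can
be bounded in terms of the rank and the number of timelike directions.

\begin{thebibliography}{99}
\bibitem{review} M. Ortaggio, V. Pravda and A. Pravdov\'a, Class. Quantum
Grav. {\bf 30}, 013001 (2013), arXiv:1211.7289.
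\bibitem{CMPP} A. Coley, R. Milson, V. Pravda and A. Pravdov\'a,
{\em Classification of the Weyl tensor in higher dimensions}, Class. Quantum
Grav. {\bf 21}, L35 (2004).
\bibitem{MCPP} R. Milson, A. Coley, V. Pravda and A. Pravdov\'a,
{\em Alignment and algebraically special tensors in Lorentzian geometry},
gr-qc/0401010.
\bibitem{Hervik} S. Hervik, {\em A spacetime not characterised by its
invariants is of aligned type II}, arXiv:1109.2551.
\bibitem{VSI} A. Coley, R. Milson, V. Pravda and A. Pravdov\'a, Class. Quantum
Grav. {\bf 21}, 5519 (2004), gr-qc/0410070.
\bibitem{Derksen} H. Derksen, Proc. Amer. Math. Soc. {\bf 129}, 955 (2001).
\bibitem{DM} H. Derksen and V. Makam, {\em An exponential lower bound for the
degrees of invariants of cubic forms and tensor actions}, arXiv:1902.10773.
\bibitem{CHOW} A. Coley, S. Hervik, M. Ortaggio and L. Wylleman,
{\em Refinements of the Weyl tensor classification in five dimensions},
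arXiv:1203.1846.
\bibitem{CH} A. Coley and S. Hervik, {\em Algebraic classification of
spacetimes using discriminating scalar curvature invariants}, arXiv:1011.2175.
\bibitem{RS} R. W. Richardson and P. J. Slodowy, J. London Math. Soc.
{\bf 42}, 409 (1990).
\bibitem{HOW} S. Hervik, M. Ortaggio and L. Wylleman, {\em Minimal tensors and
purely electric or magnetic spacetimes of arbitrary dimension},
arXiv:1203.3563.
\bibitem{Senovilla} J. M. M. Senovilla, Class. Quantum Grav. {\bf 17}, 2799
(2000); see also arXiv:1008.2716.
\bibitem{FW} C. Franks and M. Walter, {\em Minimal length in an orbit closure
as a semiclassical limit}, arXiv:2004.14872.
\bibitem{Janson} S. Janson, {\em Gaussian Hilbert Spaces} (Cambridge
University Press, 1997), chapter 5.
\bibitem{AS} S. Aida and D. Stroock, Math. Res. Lett. {\bf 1}, 75 (1994).
\bibitem{AW} R. Adamczak and P. Wolff, Probab. Theory Related Fields
{\bf 162}, 531 (2015).
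\bibitem{GR} M. Godazgar and H. S. Reall, Class. Quantum Grav. {\bf 26},
165009 (2009).
\bibitem{Smolic} I. Smoli\'c, {\em Partial orderings of curvature invariants},
arXiv:2603.08775.
\end{thebibliography}

\end{document}
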